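\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Coro}{Corollary}
\newtheorem*{MCLT}{Martingale central limit theorem}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Cond}{Condition}
\newtheorem{Example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the asymptotic normality of kernel density
estimators for causal linear random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
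\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Woodroofe on the
asymptotic normality of kernel density estimators for causal linear random
fields. The proof carries the martingale decomposition of Wu and Mielniczuk
to the lexicographic order and controls all error terms by one elementary
variance bound. It needs no truncation, blocking or maximal inequality.
Several of the original assumptions turn out to be unnecessary. In
particular, for innovations with a Lipschitz density and finite variance,
absolutely summable coefficients suffice in every dimension, under the
minimal condition on the bandwidth.
\end{abstract}

\section{Introduction}

Let $\{\epsilon_i\}_{i\in\Zd}$, $d\geq1$, be i.i.d.\ random variables with
mean zero and finite variance, and consider the causal linear random field
\[
X_i=\sum_{k\succeq\zero}a_k\epsilon_{i-k},\quad i\in\Zd,
\qquad\text{where }\sum_{k\succeq\zero}a_k^2<\infty.
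\]
Here $\succeq$ is the coordinatewise order on $\Zd$, and $\zero$ and $\one$
are the vectors of zeros and of ones. We put $a_k=0$ unless
$k\succeq\zero$. When the field is observed on $\Lambda_n=\{1,\dots,n\}^d$,
the kernel estimator of the density $p$ of $X_\zero$ is
\[
f_n(x)=\frac1{n^db_n}\sum_{i\in\Lambda_n}K\Big(\frac{x-X_i}{b_n}\Big),
\quad x\in\R.
\]
Our standing assumptions are that $K$ is a bounded probability density and
that the bandwidths $b_n>0$ obey the minimal condition
\begin{equation}\label{eq:bn}
b_n\to0\quad\text{and}\quad n^db_n\to\infty.
\end{equation}
The question is when
\begin{equation}\label{eq:AN}
(n^db_n)^{1/2}\big(f_n(x)-\E f_n(x)\big)\Rightarrow\calN(0,\sigma_x^2),
\qquad \sigma_x^2=p(x)\int K^2(s)\dd s.
\end{equation}

The theory for independent data goes back to Rosenblatt~\cite{Ros} and
Parzen~\cite{Par}. For $d=1$, Wu and Mielniczuk~\cite{WM}
proved~\eqref{eq:AN} when $\sum_k|a_k|<\infty$ and the innovations have a
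Lipschitz density. For $d\geq2$, Hallin et al.~\cite{HLT} used blocking,
under polynomial decay of the coefficients and an extra restriction on the
bandwidth. Cheng et al.~\cite{CHL} proposed to combine an $m$-dependent
approximation with a martingale approximation on $\mathbb Z^2$, but an error
in their argument is pointed out in~\cite[Remark~6]{WW}. El
Machkouri~\cite{EM} used an $m$-dependent approximation and Lindeberg's
method. His theorem covers nonlinear and noncausal fields, and for linear
ones it requires $\sum_k|k|_\infty^{5d/2}|a_k|<\infty$.

The subject of this paper is the main theorem of Wang and
Woodroofe~\cite{WW}, which allows a slower decay of the coefficients. We
know of no proof of it other than theirs. They truncate the field at a
growing range $m_n$ and prove a central limit theorem for $m_n$-dependent
arrays by blocking. To check its hypotheses and to undo the truncation, they
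use bounds on bivariate densities and an $L^\alpha$ moment inequality
from~\cite{WWnew}, which rests in turn on maximal inequalities for
stationary sequences.

Our proof has none of these steps. We condition each summand of $f_n(x)$ on
its lexicographic past. This splits the estimator into a martingale with
uniformly small increments and a remainder. Both the remainder and the
conditional variance of the martingale are sums of Lipschitz functions of a
linear field, so a single variance bound handles the two. The only central
limit theorem that we quote is the textbook one for martingales. The result
(Theorem~\ref{thm:1}) contains the theorem of Wang and Woodroofe
(Corollary~\ref{coro:WW}), and it answers their
question~\cite[Remark~3]{WW} whether absolute summability is enough in
higher dimensions.

The decomposition, with the observation that conditioning smooths the
kernel, is due to Wu and Mielniczuk~\cite{WM} for $d=1$, and theirs is the
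closest earlier argument. The lexicographic order is a familiar device for
random fields; see Dedecker~\cite{Ded} and El Machkouri~\cite{EM}. The
variance bound (Lemma~\ref{lem:var}) is a case of the Efron--Stein
inequality~\cite{ES}, and essentially the same computation appears in El
Machkouri et al.~\cite[proof of Proposition~1]{EVW}. What we add is that
these tools suffice, together with an inequality for the coefficients
(Lemma~\ref{lem:V}) that links them to the hypothesis of~\cite{WW}.

Section~\ref{sec:main} states the results, and Section~\ref{sec:examples}
compares them with earlier ones. The central limit theorem is derived in
Section~\ref{sec:CLT}, and the two lemmas are proved in
Section~\ref{sec:proofs}.

\section{Assumptions and the main result}\label{sec:main}

We need one condition on smoothness and one on dependence.

\begin{Cond}\label{cond:D}
The random variable $a_\zero\epsilon_\zero$ has a Lipschitz density $q$.
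\end{Cond}

Such a density is bounded: if $c_0$ is its Lipschitz constant, then a
triangle of area $q(y)^2/c_0$ fits under its graph, so $q(y)^2\leq c_0$.
Write
\[
R_i=X_i-a_\zero\epsilon_i,\quad i\in\Zd.
\]
Since $R_\zero$ is independent of $\epsilon_\zero$, the variable $X_\zero$
has the bounded continuous density
\begin{equation}\label{eq:p}
p(y)=\E q(y-R_\zero),
\end{equation}
and this is the version of $p$ meant in~\eqref{eq:AN}.

We measure the dependence by
\[
V_n=\frac1{n^d}\sum_{j\in\Zd}\Big(\sum_{i\in\Lambda_n}|a_{i-j}|\Big)^2.
\]

\begin{Cond}\label{cond:C}
$b_nV_n\to0$ as $n\to\infty$.
\end{Cond}

\begin{Thm}\label{thm:1}
Under Conditions~\ref{cond:D} and~\ref{cond:C}, the
convergence~\eqref{eq:AN} holds for every $x\in\R$.
\end{Thm}

The assumptions of~\cite{WW} are phrased in terms of the truncated fields
$X_{i,m}=\sum_{k\in\{0,\dots,m-1\}^d}a_k\epsilon_{i-k}$, $m\geq1$, and the
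quantities
\[
A_k=\Big(\sum_{l\succeq k}a_l^2\Big)^{1/2},\quad
B_m=\Big(\sum_{|l|_\infty\geq m}a_l^2\Big)^{1/2},\quad
\Delta_n=\sum_{k\in\Lambda_n}\frac{A_{k-\one}}{(k_1\cdots k_d)^{1/2}}.
\]
The next lemma, proved in Section~\ref{sec:proofs}, makes the connection.

\begin{Lem}\label{lem:V}
For every $n\geq1$,
\[
V_n\leq\Big(\sum_k|a_k|\Big)^2\quad\text{and}\quad V_n\leq2^d\Delta_n^2.
\]
\end{Lem}

\begin{Coro}[Wang and Woodroofe {\cite[Theorem~1]{WW}}]\label{coro:WW}
The convergence~\eqref{eq:AN} holds under the following assumptions.
\begin{itemize}
\item[(i)] $X_\zero$ and $X_{\zero,m}$, $m\geq1$, have densities that are
uniformly bounded and uniformly Lipschitz.
\item[(ii)] $b_n^{1/2}\Delta_n\to0$.
\item[(iii)] The pairs $(X_\zero,X_i)$ and $(X_{\zero,m},X_{i,m})$, for
$i\neq\zero$ and $m\geq1$, have uniformly bounded densities.
\item[(iv)] For some integers $m_n\to\infty$, each of $B_{m_n}/b_n$,
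$m_n^db_n$ and $m_n^d\log^dn/(n^db_n)$ tends to zero.
\item[(v)] $K$ is Lipschitz, and $\E|\epsilon_\zero|^\alpha<\infty$ for some
$\alpha>2$.
\end{itemize}
\end{Coro}

\begin{proof}
As $X_{\zero,1}=a_\zero\epsilon_\zero$, Condition~\ref{cond:D} is the case
$m=1$ of~(i). Condition~\ref{cond:C} follows from~(ii) and
Lemma~\ref{lem:V}. So Theorem~\ref{thm:1} applies.
\end{proof}

\begin{Rem}
Assumptions (iii), (iv) and (v) were not used, and can be deleted.
\end{Rem}

\section{Examples and discussions}\label{sec:examples}

This section is not needed for the proofs. We begin with an immediate
consequence of Theorem~\ref{thm:1} and the first bound in Lemma~\ref{lem:V}.
It is the $d$-dimensional form of the theorem of Wu and Mielniczuk.

\begin{Coro}\label{coro:l1}
If Condition~\ref{cond:D} holds and $\sum_k|a_k|<\infty$,
then~\eqref{eq:AN} holds for all bandwidths satisfying~\eqref{eq:bn}.
\end{Coro}

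\begin{Example}
Assume Condition~\ref{cond:D}, and let $|a_k|=O(|k|_\infty^{-\beta})$ and
$b_n=n^{-\gamma}$ with $0<\gamma<d$. Hallin et al.~\cite{HLT} need
$\beta>\max(d+3,2d+1/2)$ and a restriction on $\gamma$. Wang and
Woodroofe~\cite[Example~1]{WW} need $\beta>3d/2$ and
$\gamma<d(2\beta-d)/(2\beta+d)$. By Corollary~\ref{coro:l1}, $\beta>d$ is
enough, whatever $\gamma$ is.

Some long-range dependence is allowed as well. Let $d/2<\beta<d$, and note
that $V_n^{1/2}$ is a norm of the coefficient array. Apply the first bound
of Lemma~\ref{lem:V} to the coefficients with $|k|_\infty<n$, and the
Cauchy--Schwarz inequality to the others. This gives
\[
V_n^{1/2}\leq\sum_{|k|_\infty<n}|a_k|+n^{d/2}B_n=O(n^{d-\beta}).
\]
Hence~\eqref{eq:AN} holds in the nonempty range $2(d-\beta)<\gamma<d$.
\end{Example}

\begin{Example}
Assumptions (ii) and (iv) do not imply absolute summability, which is why
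the second bound of Lemma~\ref{lem:V} is needed. Take $d=1$ and
$L_r=2^{5^r}$, $r\geq1$. Let $a_0=1$, let $a_k=1/L_r$ for $L_r\leq k<2L_r$,
and let $a_k=0$ otherwise, so that $\sum_k|a_k|=\infty$. For
$L_r^4\leq n<L_{r+1}^4$, put $m_n=2L_r$ and $b_n=L_r^{-2}$. Then
$B_{m_n}=O(L_r^{-5/2})$ and
$\Delta_n\leq1+2\sum_{s\geq1}\min(n/L_s,2)^{1/2}=O(r)$, which gives (ii)
and~(iv).
\end{Example}

\section{Asymptotic normality by martingale decomposition}\label{sec:CLT}

We now prove Theorem~\ref{thm:1}. Fix $x\in\R$ and assume
Conditions~\ref{cond:D} and~\ref{cond:C}. Write $j\lex i$ if $i-j$ is
nonzero and its first nonzero coordinate is positive. This is a total order
on $\Zd$. Put
\[
\F_i=\sigma(\epsilon_j:j\lex i)\quad\text{and}\quad
Z_{n,i}=b_n^{-1/2}K\Big(\frac{x-X_i}{b_n}\Big).
\]
If $k\succeq\zero$ and $k\neq\zero$, then $i-k\lex i$. Thus $R_i$ is
$\F_i$-measurable, while $\epsilon_i$ is independent of $\F_i$. Given
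$\F_i$, the variable $X_i$ therefore has density $q(\cdot-R_i)$, and a
change of variables yields
\begin{equation}\label{eq:cond}
\E(Z_{n,i}\mid\F_i)=b_n^{1/2}g_n(R_i),\qquad
\E(Z_{n,i}^2\mid\F_i)=h_n(R_i),
\end{equation}
where
\[
g_n(y)=\int K(s)q(x-b_ns-y)\dd s,\qquad
h_n(y)=\int K^2(s)q(x-b_ns-y)\dd s.
\]
Since $q$ is bounded and Lipschitz, and $K$ and $K^2$ are integrable, the
functions $g_n$ and $h_n$ are bounded and Lipschitz uniformly in $n$.

Set $D_{n,i}=n^{-d/2}\big(Z_{n,i}-\E(Z_{n,i}\mid\F_i)\big)$.
By~\eqref{eq:cond},
\[
(n^db_n)^{1/2}\big(f_n(x)-\E f_n(x)\big)=M_n+T_n,
\]
with
\[
M_n=\sum_{i\in\Lambda_n}D_{n,i},\qquad
T_n=\frac{b_n^{1/2}}{n^{d/2}}\sum_{i\in\Lambda_n}
\big(g_n(R_i)-\E g_n(R_i)\big).
\]
Theorem~\ref{thm:1} is thus a consequence of two propositions.

\begin{Prop}\label{prop:1}
$M_n\Rightarrow\calN(0,\sigma_x^2)$.
\end{Prop}

\begin{Prop}\label{prop:2}
$\E T_n^2\to0$.
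\end{Prop}

Both rest on the following bound, which is proved in
Section~\ref{sec:proofs}.

\begin{Lem}\label{lem:var}
If $g:\R\to\R$ is Lipschitz with constant $L$, then
\[
\Var\Big(\sum_{i\in\Lambda_n}g(R_i)\Big)
\leq2L^2\,\E(\epsilon_\zero^2)\,n^dV_n.
\]
\end{Lem}

We also use a standard result. It is the case of~\cite[Theorem~35.12]{Bil}
in which the Lindeberg condition holds trivially.

\begin{MCLT}
For each $n$, let $\xi_{n,1},\dots,\xi_{n,N_n}$ be martingale differences
for a filtration $\calH_{n,0}\subset\dots\subset\calH_{n,N_n}$. Suppose that
$|\xi_{n,t}|\leq\delta_n$ for constants $\delta_n\to0$, and that
$\sum_t\E(\xi_{n,t}^2\mid\calH_{n,t-1})$ converges in probability to a
constant $\sigma^2>0$. Then $\sum_t\xi_{n,t}\Rightarrow\calN(0,\sigma^2)$.
\end{MCLT}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
List $\Lambda_n$ as $i(1)\lex\dots\lex i(n^d)$. Let
$\calH_{n,t-1}=\F_{i(t)}$ for $1\leq t\leq n^d$, and let $\calH_{n,n^d}$ be
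generated by all the innovations. We have $\E(D_{n,i}\mid\F_i)=0$, and
$D_{n,i}$ is $\F_j$-measurable whenever $i\lex j$. So the variables
$D_{n,i(t)}$ are martingale differences for this filtration. They are
bounded by $\|K\|_\infty(n^db_n)^{-1/2}$, which tends to zero
by~\eqref{eq:bn}.

By~\eqref{eq:cond}, their conditional variances add up to
\begin{equation}\label{eq:cv}
\sum_{i\in\Lambda_n}\E(D_{n,i}^2\mid\F_i)
=\frac1{n^d}\sum_{i\in\Lambda_n}h_n(R_i)
-\frac{b_n}{n^d}\sum_{i\in\Lambda_n}g_n(R_i)^2.
\end{equation}
The last term is $O(b_n)$. By~\eqref{eq:p} and dominated convergence, the
first term on the right has mean
\[
\E h_n(R_\zero)=\int K^2(s)p(x-b_ns)\dd s\to\sigma_x^2.
\]
By Lemma~\ref{lem:var}, its variance is at most a constant times
\[
\frac{V_n}{n^d}=\frac{b_nV_n}{n^db_n}\to0.
\]
Hence~\eqref{eq:cv} converges to $\sigma_x^2$ in probability. If
$\sigma_x^2>0$, the martingale central limit theorem gives the result. If
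$\sigma_x^2=0$, it follows from $\E M_n^2\leq\E h_n(R_\zero)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
Lemma~\ref{lem:var} with $g=g_n$ gives $\E T_n^2=O(b_nV_n)$, which tends to
zero by Condition~\ref{cond:C}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Write $u_j=\sum_{i\in\Lambda_n}|a_{i-j}|$, so that $n^dV_n=\sum_ju_j^2$. The
first bound holds because $u_j\leq\sum_k|a_k|$ and
$\sum_ju_j=n^d\sum_k|a_k|$.

We turn to the second. For $l\succeq\zero$, the number of $k\in\Lambda_n$
with $l\succeq k-\one$ is $\nu(l)=\prod_{\tau=1}^d\min(l_\tau+1,n)$. Sharing
$|a_l|$ equally among these $k$, we get
\begin{equation}\label{eq:share}
u_j=\sum_{k\in\Lambda_n}\sum_{l\in Q_{j,k}}\frac{|a_l|}{\nu(l)},
\qquad Q_{j,k}=\{l\in\Lambda_n-j:\ l\succeq k-\one\}.
\end{equation}
On $Q_{j,k}$, each $l_\tau+1$ takes at most $n$ values, none smaller than
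$k_\tau$. Since $s^{-2}\leq2/s-2/(s+1)$ for $s\geq1$,
\[
\sum_{l\in Q_{j,k}}\frac1{\nu(l)^2}
\leq\prod_{\tau=1}^d\Big(\sum_{s=k_\tau}^{n-1}\frac1{s^2}+\frac n{n^2}\Big)
\leq\frac{2^d}{k_1\cdots k_d}.
\]
The Cauchy--Schwarz inequality in~\eqref{eq:share} now gives
\[
u_j\leq\sum_{k\in\Lambda_n}\frac{2^{d/2}}{(k_1\cdots k_d)^{1/2}}
\Big(\sum_{l\in Q_{j,k}}a_l^2\Big)^{1/2}.
\]
Each $l\succeq k-\one$ lies in $Q_{j,k}$ for exactly $n^d$ values of $j$. So
the last factor, as a function of $j$, has norm $n^{d/2}A_{k-\one}$ in
$\ell^2(\Zd)$. By the triangle inequality,
$(\sum_ju_j^2)^{1/2}\leq2^{d/2}n^{d/2}\Delta_n$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $S=\sum_{i\in\Lambda_n}g(R_i)$, a square-integrable function of the
innovations. Enumerate $\Zd$ in any way as $j(1),j(2),\dots$, and put
$\G_r=\sigma(\epsilon_{j(1)},\dots,\epsilon_{j(r)})$, with $\G_0$ trivial.
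Let $\epsilon'$ be a copy of $\epsilon_\zero$ independent of all the
innovations, and let $S_r$ be obtained from $S$ by putting $\epsilon'$ in
place of $\epsilon_{j(r)}$. Then $\E(S_r\mid\G_r)=\E(S\mid\G_{r-1})$, since
both sides integrate out the coordinates $j(r),j(r+1),\dots$. Also,
\[
|S-S_r|\leq L\,|\epsilon_{j(r)}-\epsilon'|\sum_{i\in\Lambda_n}|a_{i-j(r)}|.
\]
The martingale $\E(S\mid\G_r)$ converges to $S$ in $L^2$, and its increments
$\E(S-S_r\mid\G_r)$ are orthogonal. Therefore
\[
\Var(S)=\sum_{r\geq1}\big\|\E(S-S_r\mid\G_r)\big\|_2^2
\leq\sum_{r\geq1}\|S-S_r\|_2^2
\leq2L^2\,\E(\epsilon_\zero^2)\,n^dV_n.\qedhere
\]
\end{proof}

\end{document}
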